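\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lt}{\lhd}

\title{Uniform cone fields, product covered flows and circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a chain recurrent flow on a closed oriented irreducible 3-manifold $M$ whose lifted pseudo-orbits are uniformly properly embedded, we show that $\pi_1(M)$ acts faithfully on the circle. No invariant foliation, transverse foliation or quasigeodesic estimate is assumed. When $M$ is hyperbolic, we reach the same conclusion for every product covered flow whose orbits fail to join some pair of half-spaces. As a corollary, the Weeks manifold has no totally vicious Lorentz metric with globally hyperbolic universal cover.
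\end{abstract}

\maketitle

\section{Introduction}

Several structures on a closed 3-manifold $M$ are known to produce an action of $\pi_1(M)$ on a circle. Thurston and Calegari--Dunfield built one from a taut foliation, and another from a pseudo-Anosov flow \cite{CD}; Fenley realized the latter as an ideal boundary of the flow space \cite{Fen12}. Calegari built one from a quasigeodesic flow \cite{Cal06}. Much recent work compares these circles. Huang identified the first two for a depth-one foliation transverse to a pseudo-Anosov flow without perfect fits \cite{Hua}, and this has been extended by Landry--Minsky--Taylor \cite{LMT} and Landry--Taylor \cite{LT}. Frankel--Landry showed that quasigeodesic flows on closed hyperbolic manifolds can be straightened to pseudo-Anosov flows \cite{FL}. The aim of this paper is to find out how little a flow needs in order to give a circle action at all.

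A nonsingular flow is \textbf{product covered} if its lift to the universal cover $\wt M$ is equivalent to the vertical flow on $\R^2\times\R$. Its \textbf{flow space} $\OO$ is then a plane with a $\pi_1(M)$-action. The constructions of circles from flows just mentioned all start from an invariant decomposition of $\OO$, either into stable leaves or according to the endpoints of orbits at infinity. A general product covered flow has neither; see \cite[\S10]{Fra} for questions about this class. We will replace them by the causal order of a narrow cone around the flow.

A \textbf{cone field} on $M$ is an open set $\CC\subset TM$ meeting each tangent space in a nonempty convex cone that does not contain $0$. A \textbf{$\CC$-curve} is a locally Lipschitz curve whose derivative lies in $\CC$ almost everywhere. We call $\CC$
\begin{itemize}
\item \textbf{recurrent} if every point of $M$ lies on a smooth closed $\CC$-curve;
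\item \textbf{uniform} if for every $R$ there is an $L$ such that every $\CC$-curve in $\wt M$ with endpoints at distance at most $R$ has length at most $L$.
\end{itemize}
All vector fields in $\CC$ are homotopic, so their normal bundles have a common Euler class $e(\CC)\in H^2(M;\Z)$.

\begin{thm}\label{thm:main}
Let $M$ be a closed oriented irreducible 3-manifold with a recurrent uniform cone field $\CC$. Then the central extension of $\pi_1(M)$ by $\Z$ with class $e(\CC)$ is left-orderable, and $\pi_1(M)$ acts faithfully on the circle by orientation-preserving homeomorphisms. If $e(\CC)$ is torsion, the action can be chosen to have Euler class $e(\CC)$. If $e(\CC)=0$, then $\pi_1(M)$ is left-orderable.
\end{thm}

Call a flow \textbf{stably uniform} if it is tangent to a uniform cone field. This is a $C^0$-open condition, and is the stable version of the uniform flows of \cite{Cal06}. Every cone field around a chain recurrent flow is recurrent. So Theorem \ref{thm:main} applies to every stably uniform flow that is chain recurrent, for instance transitive or volume-preserving.

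Quasigeodesic flows on closed hyperbolic manifolds are stably uniform, with $L$ linear in $R$. This follows from the uniformity of their constants \cite[\S3]{Cal06} and the local-to-global property of quasigeodesics. Theorem \ref{thm:main} allows $L$ to be arbitrary and $M$ not to be hyperbolic. For example, Anosov flows are product covered \cite{Bar,Fen94}, hence stably uniform by the shadowing lemma, although $\R$-covered Anosov flows on hyperbolic manifolds are not quasigeodesic \cite{Fen94}.

On a hyperbolic manifold, recurrence and stability are needed only for flows that are as far from quasigeodesic as possible. Say that a flow is \textbf{filling} if any two half-spaces of $\wt M=\hyp^3$ meet a common lifted orbit.

\begin{thm}\label{thm:nonfilling}
Let $\phi$ be a product covered flow on a closed oriented hyperbolic 3-manifold $M$. If $\phi$ is not filling, then $\pi_1(M)$ acts faithfully on the circle with Euler class $e(\phi)$. This is the case whenever $\phi$ is transverse to a closed embedded quasi-Fuchsian surface, such as a compact non-fiber leaf of a taut depth-one foliation.
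\end{thm}

\begin{cor}\label{cor:weeks}
The Weeks manifold has no recurrent uniform cone field. In particular, it has no chain recurrent stably uniform flow, and no time-oriented Lorentz metric such that every point lies on a closed timelike curve and the universal cover is globally hyperbolic. Any product covered flow on it is filling.
\end{cor}

\begin{proof}
The fundamental group of the Weeks manifold has no faithful action on the circle \cite[\S9]{CD}, so Theorems \ref{thm:main} and \ref{thm:nonfilling} apply. For the statement on metrics, recall that in a globally hyperbolic spacetime the causal curves with endpoints in a given compact set have bounded Riemannian length \cite{Min}. By cocompactness, the cone field of future timelike vectors is uniform.
\end{proof}

\begin{cor}
Let $M$ be as in Theorem \ref{thm:main}. If $2H_1(M;\Z)=0$, for instance if $M$ is an integer homology sphere, then $\pi_1(M)$ is left-orderable.
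\end{cor}

\begin{proof}
The class $e(\CC)$ reduces mod $2$ to $w_2(TM)=0$. So it lies in $2H^2(M;\Z)\cong 2H_1(M;\Z)=0$.
\end{proof}

Cone fields were brought into foliation theory by Sullivan \cite{Sul}; see \cite{Branch} for a recent use of Lorentzian language in this setting. Calegari calls a recurrent cone field \textbf{taut} if it has no null-homotopic closed $\CC$-curve. He proved a version of Novikov's theorem for a combinatorial analogue \cite{Cal00}, and asked whether every hyperbolic 3-manifold has a taut cone field \cite{CalProb}. Recurrent uniform cone fields are taut, and Corollary \ref{cor:weeks} gives a negative answer for this class. We do not settle the general question, since our proof needs a Hausdorff flow space. Nor do we claim that the action in Theorem \ref{thm:main} is canonical.

Here is the idea of the proof. Following Penrose \cite{Pen}, we find a light ray that escapes from the future of a very large ball. The past of this ray is a terminal indecomposable past in the sense of Geroch--Kronheimer--Penrose \cite{GKP}, and its frontier is a horizon. Two translates of the horizon are either nested or cross. When they cross, their rays project to disjoint curves in $\OO$ and can be compared from left to right. An argument in the spirit of Dushnik--Miller \cite{DM} merges the two kinds of comparison into one total order.

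The paper is organized as follows. Section \ref{sec:prelim} collects what we need about causality, rays in the plane and orders. In Section \ref{sec:shadows} we show that shadows of connected future sets are planes. Section \ref{sec:horizons} constructs horizons and compares their translates. We prove Theorem \ref{thm:main} in Section \ref{sec:order}, and Theorem \ref{thm:nonfilling} in Section \ref{sec:nonfilling}.

\section{Preliminaries}\label{sec:prelim}

\begin{conv}
Throughout, $M$ is a closed connected oriented irreducible Riemannian 3-manifold and $G=\pi_1(M)$. Lengths and distances are Riemannian. Until the end of Section \ref{sec:order} we fix a recurrent uniform cone field $\CC$ on $M$.
\end{conv}

\subsection{The flow}
The following observation goes back to Sullivan \cite{Sul}.

\begin{lem}
There is a smooth volume-preserving vector field $X$ with values in $\CC$.
\end{lem}

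\begin{proof}
By recurrence and general position, each point lies on a smooth embedded closed $\CC$-curve. The curve has a neighborhood $S^1\times D^2$ whose circle factors are $\CC$-curves. Pull back a nonnegative bump 2-form from $D^2$. The result is a closed 2-form, dual to a divergence-free vector field that lies in $\CC\cup\{0\}$ and is nonzero on the curve. A finite sum of such fields vanishes nowhere, and lies in $\CC$ by convexity.
\end{proof}

Let $\phi$ denote the flow of $X$, and also its lift to $\wt M$. By uniformity, the action of $\R$ on $\wt M$ is free and proper. So the quotient map $p:\wt M\to\OO$ is a principal $\R$-bundle over a simply connected Hausdorff surface. As $\pi_2(M)=0$, this surface is a plane. We identify $\wt M$ with $\OO\times\R$ so that $\phi$ is vertical. The flux of $X$ descends to a $G$-invariant area form on $\OO$, which orients $\OO$. The \textbf{shadow} of $A\subset\wt M$ is $p(A)$.

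\subsection{Causality}\label{subsec:causality}
Choose a Lorentz metric on $M$ for which $X$ is future timelike and all nonzero future causal vectors lie in $\CC$, and lift it to $\wt M$. Causal curves are locally Lipschitz and future-directed. A \textbf{causal ray} is a causal curve $r:[0,\infty)\to\wt M$ of infinite length. As usual, $I^+(A)$ and $J^+(A)$ denote the timelike and causal futures of $A$, and $I^-(A)$ and $J^-(A)$ its pasts. We use three standard facts \cite{Min}.
\begin{itemize}
\item The sets $I^\pm(A)$ are open, and $J^\pm(A)\subset\overline{I^\pm(A)}$.
\item We have $J^+(I^+(A))=I^+(J^+(A))=I^+(A)$, and likewise for pasts.
\item A sequence of causal curves starting in a compact set subconverges to a causal curve. If their lengths tend to infinity, the limit is a causal ray.
\end{itemize}
Together with uniformity, these have the following consequences for every compact $Y\subset\wt M$.
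\begin{itemize}
\item[(U1)] The sets $J^\pm(Y)$ are closed.
\item[(U2)] Every causal ray eventually leaves $J^-(Y)$ for good. Every backward orbit eventually leaves $J^+(Y)$.
\item[(U3)] If $K$ is compact, then $\phi_t(K)\cap J^-(Y)=\varnothing$ for all large $t$.
\end{itemize}
Also, causal rays are injective.

A \textbf{future set} is an open set $F\subset\wt M$ with $I^+(F)\subset F$. Then $J^+(F)\subset F$ and $I^+(\overline F)\subset F$. Unions, finite intersections and components of future sets are future sets. So are the complements of $\overline{I^-(A)}$ for any $A$, and of $J^-(Y)$ for compact $Y$.

\subsection{Rays in the plane}\label{subsec:rays}
Let $\Pi$ be an oriented plane with a base point $o$. Let $\wh\Pi$ be the universal cover of $\Pi-\{o\}$, and let $z$ be the positive generator of its deck group. A \textbf{ray} in $\Pi$ is a proper embedding of $[0,\infty)$. A \textbf{lift} of a ray means a lift of one of its tails to $\wh\Pi$, up to passing to a further tail.

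Given finitely many rays with pairwise disjoint tails, the Schoenflies theorem provides oriented coordinates on $\Pi$, centered at $o$, in which tails of all of them are radial. The angle coordinate totally orders their lifts. We denote this order by $\lt$. It satisfies $\hat\rho\lt z\hat\rho$, and the lifts of any two of the rays alternate.

The order can be described without coordinates. A \textbf{spoke} for $\rho$ is a ray that starts at $o$ and shares a tail with $\rho$. The lift $\hat s$ of a spoke that extends a given lift $\hat\rho$ separates $\wh\Pi$ into two sides, and we call the side containing $z\hat s$ \textbf{positive}. Then
\begin{equation}\label{eq:side}
\hat\rho\lt\hat\rho'\quad\Longleftrightarrow\quad\text{a tail of $\hat\rho'$ lies on the positive side of $\hat s$.}
\end{equation}
The choice of spoke does not matter, since two spokes agree outside a compact disk. For the same reason, $\lt$ depends only on the covering of a neighborhood of the end of $\Pi$, and it is preserved by lifts of orientation-preserving homeomorphisms between such neighborhoods.

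Suppose that $\Pi'\subset\Pi$ is a smaller plane containing $o$. We identify $\wh\Pi'$ with the preimage of $\Pi'-\{o\}$ in $\wh\Pi$. If a spoke $s$ of $\Pi$ lies in $\Pi'$, then the sides of $\hat s$ in $\wh\Pi'$ are the intersections of $\wh\Pi'$ with its sides in $\wh\Pi$. In particular, rays of $\Pi$ that lie in $\Pi'$ are ordered in the same way in both planes.

\subsection{The Euler class}\label{subsec:euler}
This subsection applies to any product covered flow $\phi$ on $M$. Fix $o\in\OO$. Let $g\in G$, and let $D$ be a closed disk containing $o$ and $g^{-1}o$ in its interior. Then $g:\OO-D\to\OO-\{o\}$ lifts to a map from the preimage of $\OO-D$ into $\wh\OO$. Identify two lifts if they agree after $D$ is enlarged. The lifts then form a central extension
\[
1\to\langle z\rangle\to\wh G\to G\to1 .
\]
Its class in $H^2(G;\Z)=H^2(M;\Z)$ is the Euler class of the plane bundle $\wt M\times_G\OO$; see \cite{Cal04}. The map $x\mapsto(x,p(x))$ gives a section of this bundle, along which the vertical tangent bundle is the normal bundle of $\phi$. So the class of $\wh G$ is $e(\phi)$.

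\subsection{Orders}
We will use two standard facts about left orders.
\begin{itemize}
\item[(O1)] Every infinite-index subgroup of $G$ is left-orderable, and $G$ itself is left-orderable if $b_1(M)>0$ \cite{BRW}. (Every nontrivial finitely generated subgroup of such a group maps onto $\Z$, and the Burns--Hale theorem applies.)
\item[(O2)] Suppose $\wh G$ has a left order in which every element lies between two powers of $z$. Then $G$ acts faithfully on the circle, with Euler class the class of $\wh G$ \cite{Cal04}. (In the dynamical realization of the order, $z$ is conjugate to a translation of $\R$.)
\end{itemize}

The next lemma is a variant of the classical description of orders of dimension two \cite{DM}. The \textbf{incomparability graph} of a partial order joins each pair of distinct incomparable elements.

\begin{lem}\label{lem:DM}
Let $\prec$ be a strict partial order on a set $\Omega$. Let $\lt$ be an orientation of its incomparability graph with no directed cycle of length $3$ or $4$. Then $\Omega$ has a total order that is invariant under every bijection preserving both $\prec$ and $\lt$.
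\end{lem}

\begin{proof}
We first show that $\lt$ has no directed cycle. A shortest one, $(x_i)_{i\in\Z/n}$, has no chord, because a chord would give a shorter directed cycle. So $n\ge5$, and non-consecutive vertices are $\prec$-comparable. After reversing $\prec$ if necessary, we have $x_0\prec x_2$. If $x_i\prec x_{i+2}$, then $x_i\prec x_{i+3}$, since otherwise $x_{i+3}\prec x_i\prec x_{i+2}$. Then $x_{i+1}\prec x_{i+3}$, since otherwise $x_i\prec x_{i+3}\prec x_{i+1}$. By induction $x_0\prec x_2\prec x_4\prec\cdots\prec x_0$, which is absurd.

Hence the transitive closure $<$ of $\lt$ is a strict partial order. Write $x\sqsubset y$ if $x\prec y$ and $x,y$ are $<$-incomparable. Any two distinct elements are related in exactly one way by $<$ or $\sqsubset$. It remains to show that the union of these relations has no directed triangle.

A directed triangle cannot have two $<$-edges, since $<$ is transitive. It cannot have three $\sqsubset$-edges, since $\prec$ is a partial order. So suppose $x\sqsubset y\sqsubset w<x$, and take a chain $w=v_0\lt v_1\lt\cdots\lt v_k=x$. The element $y$ is $<$-comparable to neither $w$ nor $x$. Therefore no $v_i$ is equal or adjacent to $y$, and every $v_i$ is $\prec$-comparable to $y$. Since $v_k\prec y\prec v_0$, there is an $i$ with $v_{i+1}\prec y\prec v_i$. This contradicts $v_i\lt v_{i+1}$.
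\end{proof}

\section{Shadows of future sets}\label{sec:shadows}

In this section we use the preservation of volume to control future sets. The main result is Proposition \ref{prop:plane}. It takes the place of Calegari's lemma that the fibers of the endpoint maps of a quasigeodesic flow have only unbounded components \cite[\S4]{Cal06}.

For a future set $F$, define the \textbf{entry time}
\[
\tau_F:\OO\to[-\infty,\infty],\qquad \tau_F(q)=\inf\{t:(q,t)\in F\}.
\]
It is upper semicontinuous because $F$ is open, and lower semicontinuous because $I^+(\overline F)\subset F$. Thus $F=\{(q,t):t>\tau_F(q)\}$, and $\partial F$ is the graph of $\tau_F$ over the open set where $\tau_F$ is finite. The shadow $p(F)$ is $\{\tau_F<\infty\}$. We record three immediate consequences for future sets $F$ and $F'$.
\begin{itemize}
\item[(S1)] We have $p(F\cap F')=p(F)\cap p(F')$.
\item[(S2)] The shadows of $F-F'$ and $F'-F$ are disjoint.
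\item[(S3)] For every compact $K\subset p(F)$ there is a compact $Y\subset F$ with $p(Y)=K$. For any such $Y$, every point of $p^{-1}(K)-F$ lies in $J^-(Y)$.
\end{itemize}

\begin{lem}\label{lem:flux}
There is an $a>0$ with the following property. For every future set $F$ and every $x\in\partial F$, there is a path-connected set $\Delta_x\subset\partial F$ that contains $x$, lies within distance $1$ of $x$, and has a shadow of area at least $a$.
\end{lem}

\begin{proof}
Fix a small $s>0$. Choose a transverse disk $D_x$ through $x$ so small that $\phi_s(D_x)\subset I^+(x)$ and $\phi_{-s}(D_x)\subset I^-(x)$, and that $\phi_{[-s,s]}(D_x)$ lies within distance $1$ of $x$. By cocompactness this can be done with the area of $p(D_x)$ bounded below independently of $x$. Now $I^+(x)\subset F$ and $I^-(x)\cap F=\varnothing$. So the graph of $\tau_F$ over $p(D_x)$ lies in $\phi_{[-s,s]}(D_x)$, and we take it as $\Delta_x$.
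\end{proof}

\begin{prop}\label{prop:plane}
Every component of the shadow of a future set is a plane. If $F_1,\dots,F_k$ are connected future sets whose shadows have a common point, then $p(F_1)\cap\dots\cap p(F_k)$ is a plane.
\end{prop}

\begin{proof}
Let $F$ be a future set, and let $N\subset\OO$ be a closed disk with $\partial N\subset p(F)$. For the first statement it suffices to show that $N\subset p(F)$. Suppose not. Then $\tau_F\le t_0$ on $\partial N$ for some $t_0\in\R$, while $\tau_F=\infty$ somewhere in $N$. By continuity, $\tau_F$ takes arbitrarily large finite values on $N$. So there are points $x_n\in\partial F\cap(N\times\R)$ whose heights tend to infinity and whose mutual distances exceed $2$.

The sets $\Delta_{x_n}$ of Lemma \ref{lem:flux} are disjoint. So are their shadows, as $p$ is injective on $\partial F$. We claim that these shadows lie in $N$ for all large $n$. Otherwise, for infinitely many $n$, a path in $\Delta_{x_n}$ runs from $x_n$ to a point over $\partial N$ while staying over $N$. It ends at height at most $t_0$, so it meets the compact set $N\times\{t_0\}$. This is impossible when $x_n$ is far from that set. Thus $N$ contains infinitely many disjoint sets of area at least $a$, a contradiction.

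For the second statement, let $U$ and $U'$ be connected shadows of future sets that intersect. The set $U\cup U'$ is the shadow of a future set, so $H_1(U\cup U')=0$. By Mayer--Vietoris, $U\cap U'$ is connected. It is the shadow of a future set by (S1), hence a plane. Now use induction on $k$.
\end{proof}

\begin{lem}\label{lem:stabilizer}
Let $F$ be a future set other than $\varnothing$ and $\wt M$. Then its stabilizer in $G$ is left-orderable.
\end{lem}

\begin{proof}
By (O1) it is enough to show that the stabilizer $H$ has infinite index. Take $x\in\partial F$. The point $\phi_{-1}(x)$ has a neighborhood $V$ that is disjoint from $F$ and satisfies $\phi_2(V)\subset F$. Since $F$ is forward invariant and $H$-invariant, the image of $V$ in $\wt M/H$ never returns to itself after time $2$. By Poincar\'e recurrence, $\wt M/H$ has infinite volume.
\end{proof}

\section{Horizons and their rays}\label{sec:horizons}

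We now construct the objects that will be ordered. The main result of the section is Proposition \ref{prop:finite}, which compares finitely many translates of one horizon.

\begin{defn}
A \textbf{horizon} is a pair $(F,r)$, where $r$ is a causal ray, $F$ is a component of $\wt M-\overline{I^-(r)}$, and $r\subset\partial F$.
\end{defn}

In particular, $F$ is a connected future set other than $\varnothing$ and $\wt M$, and $\partial F\subset\overline{I^-(r)}$. The proof of the next lemma follows that of Penrose's singularity theorem \cite{Pen}.

\begin{lem}\label{lem:existence}
For every closed disk $D\subset\OO$ there is a horizon $(F,r)$ with $D\subset p(F)$.
\end{lem}

\begin{proof}
Let $B=D\times\{0\}$ and $F_0=I^+(B)$. This is a connected future set whose shadow contains $D$. It is not all of $\wt M$ by (U2), so $\partial F_0\neq\varnothing$. The closed set $\partial F_0$ is homeomorphic to an open subset of the plane. It is therefore non-compact, and hence unbounded.

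By (U1), each point of $\partial F_0$ is the endpoint of a causal curve starting in $B$. Such a curve misses $F_0$, since it could not leave $F_0$ after entering it. Taking a limit of longer and longer such curves gives a causal ray $r\subset J^+(B)-F_0\subset\partial F_0$.

Since $r$ misses $F_0$, so do $I^-(r)$ and its closure. Let $F$ be the component of $\wt M-\overline{I^-(r)}$ that contains $F_0$. Then $r\subset\overline{F_0}\subset\overline F$ and $r\subset\overline{I^-(r)}$, so $r\subset\partial F$.
\end{proof}

\begin{lem}\label{lem:ray}
If $(F,r)$ is a horizon, then $p\circ r$ is a ray in the plane $p(F)$.
\end{lem}

\begin{proof}
The map $p$ sends $\partial F$ injectively into $p(F)$, so $p\circ r$ is an injective path in $p(F)$. It is proper in $p(F)$ by (S3) and (U2).
\end{proof}

The ray $p\circ r$ need not be proper in $\OO$. For an Anosov flow, for example, it can converge to a point on a stable leaf bounding $p(F)$. This is why we will have to work in varying planes.

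\begin{lem}\label{lem:connect}
Let $(F,r)$ be a horizon, and let $F'$ be a connected future set that meets $F$ and is not contained in $F$. Then a tail of $r$ lies in $F'-F$, and every point of $F'-F$ can be joined to this tail by a path in $F'-F$.
\end{lem}

\begin{proof}
Let $x\in F'-F$. Follow a path in $F'$ from $x$ towards a point of $F$, and stop at the first point $y$ of $\overline F$. Then $y\in\partial F\subset\overline{I^-(r)}$, so $\phi_{-s}(y)\in I^-(r)$ for all $s>0$. Flow backwards from $y$ for a time short enough to stay in $F'$. Then follow a timelike curve to a point of $r$, and continue along $r$. The last two pieces stay in $F'$ because $F'$ is a future set. After $y$, the whole path lies in $I^-(r)\cup r$, and so it misses $F$.
\end{proof}

\subsection*{Comparing translates}
Fix a finite set $E\subset G$ containing $1$, and let $\wh E$ be its preimage in $\wh G$. For $\hat a\in\wh G$ we write $a$ for its image in $G$. Choose a closed disk $D_0\subset\OO$ whose interior contains $a^{-1}o$ for all $a\in E$. Choose a closed disk $D_1$ containing $a^{-1}D_0$ for all $a\in E$. By Lemma \ref{lem:existence}, there is a horizon $(F,r)$ with $D_1\subset p(F)$. For $a\in G$ put
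\[
F_a=aF,\qquad r_a=ar,\qquad U_a=p(F_a),\qquad \rho_a=p\circ r_a .
\]
For $a\in E$ we have $D_0\subset U_a$. In particular, the sets $F_a$ with $a\in E$ intersect pairwise, by (S1).

Let $H$ be the stabilizer of $F$, and give it a left order using Lemma \ref{lem:stabilizer}. Define
\[
a\prec b\quad\Longleftrightarrow\quad F_a\subsetneq F_b,\ \text{ or }\ F_a=F_b\text{ and $a^{-1}b$ is positive in $H$.}
\]
This is a left-invariant strict partial order on $G$. We pull it back to $\wh G$, so that distinct lifts of the same element are incomparable. Distinct elements $a,b\in G$ are incomparable exactly when neither of $F_a$ and $F_b$ contains the other. In that case we say that $a$ and $b$ \textbf{cross}.

By Lemma \ref{lem:ray}, a tail of $\rho_1$ misses $D_1$. Fix a lift $\hat\rho$ of this tail to $\wh\OO$. Every $\hat a\in\wh E$ is represented by a map defined over $\OO-D_0$, so we may set $\rho_{\hat a}=\hat a(\hat\rho)$. This is a lift of $\rho_a$ that misses the preimage of $D_0$. If $\hat a$, $\hat c$ and $\hat c\hat a$ all lie in $\wh E$, then the composition of the representatives of $\hat c$ and $\hat a$ is defined over $\OO-D_1$. It agrees there with the representative of $\hat c\hat a$, since they are lifts of the same map and agree near infinity. Hence
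\begin{equation}\label{eq:equivariant}
\hat c(\rho_{\hat a})=\rho_{\hat c\hat a}.
\end{equation}

Suppose that $a,b\in E$ cross. By Lemma \ref{lem:connect}, a tail of $r_a$ lies in $F_b-F_a$, and a tail of $r_b$ lies in $F_a-F_b$. By (S2), Lemma \ref{lem:ray} and Proposition \ref{prop:plane}, tails of $\rho_a$ and $\rho_b$ are disjoint rays in the plane $U_a\cap U_b$, which contains $o$. We define
\[
\hat a\lt\hat b\quad\Longleftrightarrow\quad\rho_{\hat a}\lt\rho_{\hat b}\ \text{ in the plane }U_a\cap U_b .
\]
We also declare $\hat a\lt z^k\hat a$ for $k>0$. Then $\lt$ is an orientation of the incomparability graph of $(\wh E,\prec)$.

\begin{prop}\label{prop:finite}
The relation $\lt$ on $\wh E$ has the following properties.
\begin{itemize}
\item[(1)] If $\hat a\lt\hat b$, and $\hat c$, $\hat c\hat a$ and $\hat c\hat b$ lie in $\wh E$, then $\hat c\hat a\lt\hat c\hat b$.
\item[(2)] It has no directed cycle of length $3$.
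\item[(3)] It has no directed cycle of length $4$.
\end{itemize}
\end{prop}

\begin{proof}
(1) If $a=b$, this holds because $z$ is central. Otherwise $c$ is an orientation-preserving homeomorphism from $U_a\cap U_b$ to $U_{ca}\cap U_{cb}$. Its lift $\hat c$ is defined over $(U_a\cap U_b)-D_0$, which is a neighborhood of the end of $U_a\cap U_b$. So $\hat c$ preserves the order of lifted rays, and we conclude by \eqref{eq:equivariant}.

\smallskip
(2) Let $\hat a,\hat b,\hat c$ be pairwise incomparable. Any two of $a,b,c$ are equal or cross. So the distinct rays among $\rho_a,\rho_b,\rho_c$ have pairwise disjoint tails in $U_a\cap U_b\cap U_c$, which is a plane by Proposition \ref{prop:plane}. Their lifts are totally ordered in this plane. By the last paragraph of Section \ref{subsec:rays}, this order agrees with the ones defined in the pairwise intersections.

\smallskip
(3) Suppose there is a directed cycle of length $4$. By (2) it has no chord, so opposite vertices are $\prec$-comparable. Denote the two pairs of opposite vertices by $\{\hat a,\hat a'\}$ and $\{\hat b,\hat b'\}$, labeled so that
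\[
F_a\subset F_{a'}\qquad\text{and}\qquad F_b\subset F_{b'} .
\]
The cycle has the form
\begin{equation}\label{eq:cycle}
\hat b\lt x\lt\hat b'\lt x'\lt\hat b,\qquad\text{where }\{x,x'\}=\{\hat a,\hat a'\}.
\end{equation}
Consecutive vertices have distinct images in $G$. For instance, $a=b$ would make $\hat a$ comparable to its neighbor $\hat b'$. So each of $a,a'$ crosses each of $b,b'$. By Lemma \ref{lem:connect}, tails of $r_a$ and $r_{a'}$ lie in $F_b-F_a$, and tails of $r_b$ and $r_{b'}$ lie in $F_a-F_b$.

Choose a spoke $s$ for $\rho_a$ in $U_a\cap U_b$, and a spoke $s'$ for $\rho_{a'}$ in $U_{a'}\cap U_b$. Then
\begin{equation}\label{eq:spokes}
s\cup s'\subset K\cup p(F_b-F_a)
\end{equation}
for some compact $K\subset U_b$ containing $o$. Take a compact $Y\subset F_b$ with $p(Y)=K$, and put
\[
F'=F_a-J^-(Y).
\]
This is a future set. It is connected: two of its points can be joined by a path in $F_a$, and by (U3) the flow pushes this path into $F'$, while its endpoints stay in $F'$. It meets $F_b$, because it contains a forward ray of the orbit over $o$. By (U2), tails of $r_b$ and $r_{b'}$ lie in $F'-F_b$. Apply Lemma \ref{lem:connect} to the horizon $(F_b,r_b)$ and the future set $F'$. It gives a bi-infinite path in $F'-F_b$ whose two ends are tails of $r_b$ and $r_{b'}$.

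Let $\ell$ be the projection of this path to $\OO$. Then $\ell\subset U_a\subset U_{a'}$. It misses $K$ by (S3), and it misses $p(F_b-F_a)$ by (S2). By \eqref{eq:spokes}, it is disjoint from $s$ and $s'$. Lift $\ell$ to a path $\hat\ell$ in $\wh\OO$ with one end equal to $\rho_{\hat b}$. The other end is $\rho_{\hat b''}$ for some lift $\hat b''$ of $b'$.

The path $\hat\ell$ lies on one side of the lift of $s$ extending $\rho_{\hat a}$, where sides are taken in $\wh U_a$. Since $U_b\subset U_{b'}$, the spoke $s$ lies in both $U_a\cap U_b$ and $U_a\cap U_{b'}$. So by \eqref{eq:side} and the last paragraph of Section \ref{subsec:rays}, this side determines both the relation between $\hat a$ and $\hat b$ and the relation between $\hat a$ and $\hat b''$. Thus $\hat a\lt\hat b$ if and only if $\hat a\lt\hat b''$. Using $s'$ and $\wh U_{a'}$ instead, we get the same statement for $\hat a'$.

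Write $\hat b'=z^k\hat b''$. We may now replace $\hat b$ by $\hat b''$ in \eqref{eq:cycle}, to obtain
\[
\hat b''\lt x\lt z^k\hat b''\lt x'\lt\hat b'' .
\]
The lifts of two disjoint rays are totally ordered, and $z$ increases each of them. So the first two relations give $k>0$, and the last two give $k<0$. This is a contradiction.
\end{proof}

\section{Building the order}\label{sec:order}

The horizon used in Section \ref{sec:horizons} depends on the finite set $E$. We remove this dependence by passing to a limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E_1\subset E_2\subset\cdots$ be finite sets that contain $1$ and exhaust $G$. For each $n$, Section \ref{sec:horizons} provides a left-invariant strict partial order $\prec_n$ on $\wh G$, and a relation $\lt_n$ on $\wh E_n$. As $\wh G$ is countable, we may pass to a subsequence along which, for each pair $x,y\in\wh G$, the truth values of $x\prec_ny$ and $x\lt_ny$ are eventually constant. Let $\prec$ and $\lt$ be the limiting relations on $\wh G$.

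Each of the following assertions is a conjunction of conditions on finitely many elements, and each such condition holds for all large $n$ by construction or by Proposition \ref{prop:finite}:
\begin{itemize}
\item $\prec$ is a left-invariant strict partial order;
\item $\lt$ is a left-invariant orientation of the incomparability graph of $\prec$;
\item $\lt$ has no directed cycle of length $3$ or $4$.
\end{itemize}
Hence they hold in the limit. By Lemma \ref{lem:DM}, the group $\wh G$ has a left-invariant total order. By Section \ref{subsec:euler}, it is the central extension with class $e(\CC)$.

If $e(\CC)=0$, then $\wh G\cong G\times\Z$, and so $G$ is left-orderable.

If $e(\CC)$ is torsion, it vanishes in $H^2(G;\Q)$. So there is a homomorphism $\theta:\wh G\to\Q$ with $\theta(z)=1$. Order $\wh G$ lexicographically, first by $\theta$ and then by the left order already found on $\ker\theta$. In this order every element lies between two powers of $z$. By (O2), $G$ acts faithfully on the circle with Euler class $e(\CC)$.

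If $e(\CC)$ is not torsion, then $b_1(M)>0$. By (O1), $G$ acts faithfully on the line, and hence on the circle.
\end{proof}

\section{Non-filling flows}\label{sec:nonfilling}

We finish with the hyperbolic case, where the sphere at infinity supplies rays directly and no cone field is needed. Let $M$ be hyperbolic, and let $\phi$ be any product covered flow on $M$, with projection $p:\hyp^3\to\OO$. Write $\overline{\hyp}{}^3=\hyp^3\cup S^2_\infty$. The geodesic flow of $M$ is topologically transitive, so there is a geodesic ray $\gamma:[0,\infty)\to\hyp^3$ such that the tangent vectors of every tail of $\gamma$ project to a dense subset of $T^1M$. Let $\xi\in S^2_\infty$ be its endpoint.

\begin{lem}\label{lem:generic}
Suppose $\phi$ is not filling. Then for every $\eta\in\overline{\hyp}{}^3-\{\xi\}$ there are neighborhoods $V$ of $\eta$ and $W$ of $\xi$ in $\overline{\hyp}{}^3$ such that no orbit meets both $V$ and $W$.
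\end{lem}

\begin{proof}
Let $H_-$ and $H_+$ be half-spaces that meet no common orbit. Choose distinct points $\zeta_\pm\in S^2_\infty$ in the interiors of their closures $\overline{H_\pm}\subset\overline{\hyp}{}^3$. By the choice of $\gamma$, there are $t_n\to\infty$ and $g_n\in G$ such that $g_n\gamma'(t_n)$ converges to a vector tangent to the geodesic from $\zeta_-$ to $\zeta_+$. Then $g_n\xi\to\zeta_+$. As seen from $\gamma(t_n)$, the angle between the direction of $\eta$ and the backward direction of $\gamma$ tends to $0$, and the distance to $\eta$ is infinite or tends to infinity. So $g_n\eta\to\zeta_-$. Take $V=g_n^{-1}\overline{H_-}$ and $W=g_n^{-1}\overline{H_+}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonfilling}]
Assume that $\phi$ is not filling. Apply Lemma \ref{lem:generic} to the points $\eta$ of a compact subset of $\hyp^3$, and take a finite subcover. This shows that a tail of $p\circ\gamma$ misses any given compact subset of $\OO$. So $p\circ\gamma$ is a proper path, and its image contains a ray $\rho$.

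No $g\neq1$ fixes $\xi$, since otherwise $\gamma$ would be asymptotic to the axis of $g$ and could not be dense. By Lemma \ref{lem:generic} with $\eta=g\xi$, the paths $p\circ\gamma$ and $g(p\circ\gamma)$ have disjoint tails. Hence the rays $g\rho$, for $g\in G$, have pairwise disjoint tails. By Section \ref{subsec:rays}, their lifts to $\wh\OO$ are totally ordered by $\lt$. The group $\wh G$ preserves this order, and it permutes the lifts freely and transitively. This gives a left order on $\wh G$. Since the lifts of any two rays alternate, every element lies between two powers of $z$. By (O2) and Section \ref{subsec:euler}, $G$ acts faithfully on the circle with Euler class $e(\phi)$.

Finally, suppose that $\phi$ is transverse to a closed embedded quasi-Fuchsian surface. A lift of this surface separates $\hyp^3$ into two sides, each containing a half-space. The positive side $A$ is forward invariant under $\phi$. Choose $g_1,g_2\in G$ whose repelling fixed points lie outside the closure of $A$ in $\overline{\hyp}{}^3$, and whose attracting fixed points are distinct. For large $n$, the sets $g_1^nA$ and $g_2^nA$ are disjoint. Both are forward invariant, so no orbit meets both. Each contains a half-space, so $\phi$ is not filling.
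\end{proof}

\begin{thebibliography}{BRW05}

\bibitem[Bar95]{Bar} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem[BRW05]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem[Cal00]{Cal00} D. Calegari, \emph{Foliations transverse to triangulations of 3-manifolds}, Comm. Anal. Geom. \textbf{8} (2000).

\bibitem[Cal02]{CalProb} D. Calegari, \emph{Problems in foliations and laminations of 3-manifolds}, arXiv:math/0209081.

\bibitem[Cal04]{Cal04} D. Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. \textbf{7} (2004).

\bibitem[Cal06]{Cal06} D. Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. \textbf{10} (2006), 2271--2298.

\bibitem[CD03]{CD} D. Calegari and N. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003), 149--204.

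\bibitem[DM41]{DM} B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer. J. Math. \textbf{63} (1941).

\bibitem[Exp26]{Branch} \emph{An explicit leafwise branched covering for a transverse pseudo-Anosov flow}, arXiv:2612.23271.

\bibitem[Fen94]{Fen94} S. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994).

\bibitem[Fen12]{Fen12} S. Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. \textbf{16} (2012).

\bibitem[Fra18]{Fra} S. Frankel, \emph{Coarse hyperbolicity and closed orbits for quasigeodesic flows}, Ann. of Math. \textbf{188} (2018); arXiv:1507.04320.

\bibitem[FL25]{FL} S. Frankel and M. Landry, \emph{From quasigeodesic to pseudo-Anosov flows}, arXiv:2510.02217.

\bibitem[GKP72]{GKP} R. Geroch, E. Kronheimer and R. Penrose, \emph{Ideal points in space-time}, Proc. Roy. Soc. London Ser. A \textbf{327} (1972).

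\bibitem[Hua24]{Hua} J. Huang, \emph{Depth-one foliations, pseudo-Anosov flows and universal circles}, arXiv:2410.07559.

\bibitem[LMT24]{LMT} M. Landry, Y. Minsky and S. Taylor, \emph{Simultaneous universal circles}, arXiv:2412.06986.

\bibitem[LT26]{LT} M. Landry and S. Taylor, \emph{The Transverse Finiteness Conjecture for pseudo-Anosov flows via universal circles}, arXiv:2611.33320.

\bibitem[Min19]{Min} E. Minguzzi, \emph{Lorentzian causality theory}, Living Rev. Relativ. \textbf{22} (2019).

\bibitem[Pen65]{Pen} R. Penrose, \emph{Gravitational collapse and space-time singularities}, Phys. Rev. Lett. \textbf{14} (1965).

\bibitem[Sul76]{Sul} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976).

\end{thebibliography}

\end{document}
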